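# Dendriform Lie elements and modular forms: the eupolar double shuffle Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free dendriform algebra on one generator is a space of rational functions that carries two notions of Lie element. Chapoton conjectured that the first one singles out the free pre-Lie algebra. Imposing both gives the linearized double shuffle equations. We solve these equations in this space in all depths. The solutions form a free Lie algebra whose generators are dual to the modular forms for SL₂(ℤ).

## 1. Introduction

Attach variables $x_0,\dots,x_n$ to the vertices of a polygon. Attach $u_i=x_i-x_{i-1}$ ($1\le i\le n$) and $u_{n+1}=x_0-x_n$ to its sides. Let $H_n$ be the $\mathbb Q$-span of the fractions
$$\prod_{\{i<j\}\in T}\frac1{x_j-x_i},\qquad T\text{ a noncrossing spanning tree}.$$
Put $H=\bigoplus_{n\ge0}H_n$ and $E=1/(x_1-x_0)$. The degree $n$ is also called the depth. Read as functions of $u_1,\dots,u_n$, the elements of $H_+$ form the free dendriform algebra on $E$ [Ch1]. They are Ecalle's *eupolar* moulds [Ec1, Ec2].

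A function of a word is *alternal* if it vanishes on all shuffles $A ш B$ of nonempty words. Call $f\in H_n$ *$u$-alternal* or *$x$-alternal* if it is alternal in $u_1\cdots u_n$ or in $x_1\cdots x_n$, respectively. The two conditions together are the linearized double shuffle equations. Let $\mathfrak b\subset\bigoplus_{n\ge2}H_n$ be the space of solutions, called *bialternals*.

We use the following known facts ([Ec1], [Sc, §2.5]). Elements of $\mathfrak b$ have even degree. They are *push-invariant*, that is, invariant under rotation of the polygon. They form a Lie algebra for the ari (Ihara) bracket.

**Previous results.**

- Chapoton proved that the free pre-Lie algebra on $E$ consists of $u$-alternal elements, and conjectured the converse [Ch1, Ch2, Ch3]. His series $\Omega_q$ [Ch2] confirms a consequence of this conjecture for a family of Lie idempotents.
- Ecalle's preprint [Ec3] gives dimension formulas for a filtration of $H$ whose first step consists of the alternal elements.
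- For the double equations, Ecalle [Ec2] constructed two series of bialternals and presented computations and conjectures. I know of no determination of $\mathfrak b$.
- Other solutions with poles are constructed and compared in [Br, MT, FHK].
- The Deligne–Drinfeld conjecture was recently proved by OpenAI (see [Wi]). It concerns a different Lie algebra and is not used here.

**Theorem A (Chapoton's conjecture).** *The $u$-alternal elements of $H_+$ form the free pre-Lie algebra on $E$. The same holds for the $x$-alternal elements, with the pre-Lie product of §2.*

In view of [Ec3], I claim no priority for Theorem A. We need the short proof given below. The main new result is Theorem B.

Write the Weierstrass function as $\zeta(z)=1/z-\sum_{n\ge4}G_nz^{n-1}$. Let $M=\mathbb Q[G_4,G_6]$ be the graded ring of modular forms.

**Theorem B.** *There is a canonical element $J\in\exp\big(\prod_n M_n\otimes\mathfrak b_n\big)$ with the following property. Write $\log J=\sum_m m\otimes f_m$, where $m$ runs over a homogeneous basis of $M_+$. Then $\mathfrak b$ is the free Lie algebra on the $f_m$. In particular,*
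$$\sum_n\dim U(\mathfrak b)_n\,t^n=\Big(2-\frac1{(1-t^4)(1-t^6)}\Big)^{-1}.$$
*When the $x$-alternal series $\log J$ is expanded in rooted trees, the corolla with $n$ vertices has coefficient $G_n$.*

Thus $\dim\mathfrak b_n=1,1,1,2,3,4,7$ for $n=4,6,\dots,16$. Cusp forms contribute generators from depth 12 on. No finite number of series with one element in each depth can generate $\mathfrak b$. The Eisenstein series play for $\log J$ the role that Carlitz's $q$-Bernoulli numbers play for $\Omega_q$. The theorem makes no claim about polynomial solutions.

Sections 2–5 construct $J$. Sections 6–8 show that there are no further solutions and no relations.

## 2. Duality and the proof of Theorem A

We use standard facts on free Lie algebras [Re]. A function $g$ is alternal if and only if its generating polynomial $\sum_w g(w)\,w$, summed over all orderings of the letters, is a Lie polynomial. The multilinear Lie polynomials containing a letter $s$ are those of the form $\operatorname{ad}(a)s$. With a bar denoting reversal, an alternal $g$ satisfies
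$$g(AsB)=(-1)^{|A|}\,g\big(s(\bar A ш B)\big).\tag{1}$$

We write $g(x_0;x_1\cdots x_n)$ in terms of vertices and $g\langle u_1\cdots u_{n+1}\rangle$ in terms of sides. Give $H$ the product $(gh)(x_0;AB)=g(x_0;A)h(x_0;B)$. Put $(Sg)(x_0;A)=(-1)^{|A|}g(x_0;\bar A)$.

The residue $(x_j-x_i)g|_{x_j=x_i}$ along a chord $i<j$ lies in $H\otimes H$. Its *inner* factor involves the vertices from $i$ to $j$. A chord that is not a side is a *diagonal*.

The residues along the chords $(0,i)$ together define $dg=\sum g'\otimes g''$, with the inner factor first. Partial fractions in $x_0$ give
$$g=\sum_i\frac{g'(x_i;x_1\cdots x_{i-1})\,g''(x_i;x_{i+1}\cdots x_n)}{x_i-x_0}.\tag{2}$$
So $d:H_+\to H\otimes H$ is bijective, and $H$ has a basis indexed by planar binary trees.

We have $d(gh)=dg\cdot h+g\cdot dh$, where $g\cdot(a\otimes b)\cdot h=ga\otimes bh$. The two summands define the free dendriform structure. Its pre-Lie product is given by $d(f\curvearrowleft p)=p\cdot df-df\cdot p$.

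Let $P\subset H_+$ be the space of $x$-alternal elements. Let $Y\subset H$ be the space of elements that are alternal in *all* the sides $u_1\cdots u_{n+1}$.

**Lemma 1.** *There is a graded linear bijection $g\mapsto g^\vee$ of $H$ with these properties.*

1. *$(gh)^\vee=g^\vee(x_0,\dots,x_m)\,h^\vee(x_m,\dots,x_{m+n})$ for $g\in H_m$, $h\in H_n$.*
2. *$g$ is $x$-alternal if and only if $g^\vee$ is $u$-alternal.*
3. *If $g\in Y$, then $g^\vee$ is alternal in all the vertices $x_0\cdots x_n$.*

*Proof.* This is the self-duality of the Steinberg module. Let $\Lambda=\mathbb Z^{n+1}/\mathbb Z(1,\dots,1)$. For a basis $(\ell_i)$ of $\Lambda^*$ with dual basis $(\ell_i^*)$, send $1/\prod\ell_i$ to $1/\prod\ell_i^*$.

A combination of such fractions vanishes exactly when its iterated residues along all complete flags vanish [Sz]. The residue of $1/\prod \ell_i$ is $\det(\ell_{\sigma1},\dots,\ell_{\sigma n})$ if the $\ell_i$ generate the flag in that order, and is $0$ otherwise. Passing to annihilator flags preserves these numbers up to a common sign. So the map is well defined and injective.

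Identify $\Lambda$ with $\Lambda^*$ by
$$v\mapsto\sum_i v_iu_i=-\sum_j u_{j+1}(v)\,x_j\qquad(\text{indices mod } n+1).$$
The two expressions show that permutations of vertices and permutations of sides are exchanged. This gives 2 and 3.

A binary tree in the basis (2) goes to $\prod(u_i+\dots+u_j)^{-1}$, the product being over its subtrees. This is a noncrossing tree, and it is the basis element used in [Ch1]. Hence $H^\vee=H$. Property 1 holds because dual bases respect direct sums. ∎

**Proof of Theorem A.** By Lemma 1 it suffices to treat $P$. Put $\Delta g(A,B)=g(x_0;A ш B)$ and
$$U=\{g\in H:\Delta g\in H\otimes H\}.$$
This construction is in the spirit of [PR].

The map $\Delta$ is multiplicative, so $U$ is a subalgebra. For $g\in U$, the function $g(x_0;A ш B ш B')$ lies in $H$ with respect to each of the three words separately. Hence $\Delta U\subset U\otimes U$. By the Milnor–Moore theorem, $U$ is the enveloping algebra of $P$, and its antipode is $S$. Put $\kappa(w)=(1\otimes S)\Delta w$.

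By (2), the generating polynomial of $f$ is Lie if and only if its residue at each $x_0=x_i$ is Lie. That residue must then have the form $\operatorname{ad}(a)s$, where $s$ is the $i$-th letter. This says that $df=\kappa(w)$, where $w\otimes1$ is the component of $df$ in $H\otimes H_0$. Since $S$ preserves $H$, it follows that $w\in U$. We obtain a bijection
$$c:P_n\to U_{n-1},\qquad df=\kappa(c(f)),\qquad c(f\curvearrowleft p)=p\,c(f).$$
As $P$ generates $U$, induction shows that $E$ generates the pre-Lie algebra $P$. By Poincaré–Birkhoff–Witt (PBW), $\dim P_n=\dim\operatorname{Sym}(P)_{n-1}$. This is the recursion that counts rooted trees, so $P$ is free [CL]. ∎

## 3. Residues of alternal elements

Let $\operatorname{In}(g)$ be the span of the inner factors of $g$ along all chords. Let $\operatorname{In}^\circ(g)$ be the same span for chords avoiding the vertex $0$. For a word $W$ of sides with sum $u_W$, put $\operatorname{Res}_Wg=(u_Wg)|_{u_W=0}$.

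**Lemma 2.**

(a) *If $g$ is $u$-alternal, then $\operatorname{In}(g)\subset Y$. If $g\in Y$, then $\operatorname{In}^\circ(g)\subset Y$.*

(b) *If $g\in P$, then $\operatorname{In}^\circ(g)$ is a subcoalgebra of $U$. If $g$ is alternal in all the vertices, then so is $\operatorname{In}(g)$.*

(c) *If $g\in Y$ and $A,W,B$ are nonempty, then*
$$\operatorname{Res}_Wg\langle AWB\rangle=(-1)^{|A|}dg\langle W;\bar A ш B\rangle=-(-1)^{|B|}dg\langle A ш \bar B;W\rangle.$$

(d) *$S=(-1)^n$ on $Y_n$, and $E^n\in Y$.*

(e) *If $\sum q\otimes q'\in(P\cap Y)^{\otimes2}$ and $\sum qq'\in Y$, then $\sum c(q)\,q'=\sum q\,Sc(q')$.*

*Proof.* (a) Apply $\operatorname{Res}_{W_1W_2}$ to the relation for $(AW_1B) ш W_2$. Only the terms $A(W_1 ш W_2)B$ have this pole.

(b) Let $r(A,W,B)$ be the residue at $s=s'$ of $g$ evaluated on the vertex word $AsWs'B$. By (1),
$$r(A,W,B)=(-1)^{|A|}\sum_{\bar A=A_1A_2}r(\emptyset,A_1 ш W,A_2 ш B).$$
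By induction on $|A|$, each $r(\emptyset,A ш W,B)$ lies in the inner span as a function of $W$. By the formula again, so does $r(A,W' ш W,B)$. The same holds for $W'$ by symmetry.

(c) Let $X$ be the set of letters of $W$. The residue of the generating polynomial at $u_W=0$ is Lie. In each of its words, either $X$ or its complement is contiguous. Apply (1) to the first letter of $W$. The resulting words begin in $X$ and end outside $X$, so only those in $W(\bar A ш B)$ contribute. The second formula is the mirror image of the first.

(d) Reversing the sides turns $g$ into $Sg$, and multiplies an element of $Y_n$ by $(-1)^n$. Next, $E^n$ is the residue at $u_1+\dots+u_{n+1}=0$ of $\prod_{j\le n+1}(u_1+\dots+u_j)^{-1}$. The shuffle sums of this function factor as products, which have no such pole.

(e) Let $\partial g=\sum_i\operatorname{Res}_{u_i}g$, each term being read as a function of the remaining sides. Shuffling with one letter shows that $\partial Y=0$. The side between the two factors of $qq'$ is not a pole. Therefore
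$$\partial(qq')=\partial q\cdot q'+q\cdot\partial q'+c(q)q'-q\,Sc(q').\qquad∎$$

Put
$$C=\{w\in U:\Delta w\in Y\otimes Y\},\qquad V=P\cap Y.$$
Then $C$ is the largest subcoalgebra of $U$ contained in $Y$, and $V$ is its space of primitive elements. Hence the leading PBW term of any element of $C$ lies in $\operatorname{Sym}(V)$.

By (d), $V$ is concentrated in odd degrees. Identify the coalgebras $U$ and $\operatorname{Sym}(P)$ by symmetrization. By (d), the projection $C\to P$ lands in $P^{\rm odd}$, so
$$C\subset\operatorname{Sym}(P^{\rm odd}).\tag{3}$$

If $f$ is push-invariant, then $df$ is antisymmetric. So (a) gives $c(\mathfrak b)\subset C^{\rm odd}$.

## 4. The group and a Yang–Baxter equation

For $f\in H_n$ define
$$\nabla_fh=\sum_B h(\text{vertices not in }B)\,\big(f(x_+;B)-f(x_-;B)\big).$$
Here $B$ runs over the blocks of $n$ consecutive vertices avoiding $x_0$, and $x_+,x_-$ are the cyclic successor and predecessor of $B$. This is a derivation of $H$. Taking the residue at $x_i=x_0$, separately for $i\notin B$ and $i\in B$, gives
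$$d\nabla_fh=\nabla_f\,dh+h\cdot df-df\cdot h.\tag{4}$$

Up to sign, the bracket of $\mathfrak b$ is $\{f,g\}=\nabla_fg-\nabla_gf+fg-gf$. Formula (4) gives $d\{f,g\}=\nabla_fdg-\nabla_gdf$. Induction on the degree then gives $[\nabla_f,\nabla_g]=\nabla_{\{f,g\}}$.

On vertex generating polynomials, $\nabla_f$ is the derivation $s\mapsto[f,s]$ minus $\operatorname{ad}f$. On side generating polynomials, for push-invariant $f$, it is the derivation $s\mapsto[s,f]$. Therefore $\mathfrak b$ preserves $P$, $Y$ and $C$.

For a commutative $\mathbb Q$-algebra $\Bbbk$, let $\mathfrak B(\Bbbk)=\exp(\prod_n\Bbbk\otimes\mathfrak b_n)$. We extend scalars and complete by degree without changing notation. The cocycle $c$ integrates to a map $\gamma:\mathfrak B\to C^{\rm odd}$ with $\gamma(\Phi\Psi)=\gamma(\Phi)+\Phi\gamma(\Psi)$. Write $\kappa_\Phi=\kappa(\gamma(\Phi))$. Then (4) integrates to
$$d\Phi h=\Phi\,dh+\Phi h\cdot\kappa_\Phi-\kappa_\Phi\cdot\Phi h,\qquad c(\Phi p)=\Phi c(p)+(\Phi p)\gamma(\Phi)\quad(p\in P).\tag{5}$$

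For antisymmetric tensors $\kappa=\kappa_1\otimes\kappa_2$ and $\kappa'$ (sums understood), define
$$\tau(\kappa)=\sum_{\rm cyc}\kappa_1\otimes d\kappa_2,\qquad \alpha(\kappa,\kappa')=\sum_{\rm cyc}\kappa_1\otimes\kappa_2\kappa_1'\otimes\kappa_2',\qquad \mathrm{YB}(\kappa)=\tau(\kappa)-\alpha(\kappa,\kappa).$$
The cyclic sums run over the rotations of the three tensor factors. By (5) and antisymmetry,
$$\tau(\Phi\kappa)=\Phi\tau(\kappa)+\alpha(\Phi\kappa,\kappa_\Phi)+\alpha(\kappa_\Phi,\Phi\kappa).\tag{6}$$
Hence $\Phi\mapsto\mathrm{YB}(\kappa_\Phi)$ is a cocycle. Its differential is $f\mapsto\tau(df)$. This vanishes, because the three iterated residues of $f$ at a triple collision of vertices sum to zero. So
$$\mathrm{YB}(\kappa_\Phi)=0.\tag{7}$$

Write $\equiv$ for equality after projection to $H_+^{\otimes3}$, and $\kappa_+$ for the projection of $\kappa$ to $H_+^{\otimes2}$. For $\kappa=q\otimes1-1\otimes q$, direct expansion gives $\tau(\kappa)\equiv0$ and $\alpha(\kappa,\kappa')+\alpha(\kappa',\kappa)\equiv0$. So, modulo $\equiv$, both $\tau$ and the symmetrization of $\alpha$ depend only on $\kappa_+$.

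Identify $\mathbb Q[E]^{\otimes3}$ with $\mathbb Q[x,y,z]$. For odd $k$ and $l$,
$$\tau_k:=\tau(\kappa(E^k))=\sum_{\rm cyc}\frac{(x-y)^k-(x-z)^k}{y-z},\qquad \alpha_{kl}:=\alpha(\kappa(E^k),\kappa(E^l))=\sum_{\rm cyc}(x-y)^k(y-z)^l.$$
For $\varphi(E)=\sum_nG_nE^{n-1}$ this gives $\mathrm{YB}(\kappa(\varphi(E)))=-\sum_{\rm cyc}\zeta(x-y)\zeta(y-z)$.

The Frobenius–Stickelberger identity states that
$$\Big(\sum_{\rm cyc}\zeta(x-y)\Big)^2=\sum_{\rm cyc}\wp(x-y).$$
It shows that the preceding expression is a sum of power series in two of the three variables. Thus
$$\mathrm{YB}(\kappa(\varphi(E)))\equiv0.\tag{8}$$

## 5. The elliptic solution

**Lemma 3.** *Let $f\in H_n$ be push-invariant, with $n\ge2$.*

(a) *If $(df)_+=0$, then $f=0$.*

(b) *If $(df)_+\in Y\otimes Y$, then $f$ is $u$-alternal.*

(c) *If $(df)_+=\kappa(w)_+$ with $w\in U$ and $Sw=-w$, then $f$ is $x$-alternal.*

*Proof.* (a) A rational function of degree $-n$ whose only poles are simple poles on the sides has the form $\ell/(u_1\cdots u_{n+1})$ with $\ell$ linear. Rotation invariance forces $\ell=0$. In particular we may now assume $n\ge3$.

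For (b) and (c), use the Eulerian projection onto Lie polynomials, in the relevant alphabet:
$$(\pi f)(W)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{W=W_1\cdots W_k}f(W_1 ш\cdots ш W_k),$$
with all $W_i$ nonempty. This projection preserves push-invariance. Indeed, write $\operatorname{tr}$ for the class of a word up to rotation. Multilinear cyclic words decompose as $\bigoplus_k\operatorname{tr}(s\operatorname{Sym}^k\mathrm{Lie})$. The $k$-th summand equals $\operatorname{tr}(\operatorname{Sym}^{k+1}\mathrm{Lie})$, so it does not depend on the letter $s$.

By the argument of (a), it now suffices to show that $f-\pi f$ has poles only on sides.

(b) At any pole that is not a side, the cyclic generating polynomial of $f$ has residue in $\operatorname{tr}(\mathrm{Lie}\cdot\mathrm{Lie})$. This space is killed by $1-\pi$.

(c) Write $df=\kappa(w)+q\otimes1-1\otimes q$. Consider the residue of a shuffle sum $f(x_0;A ш B)$ at $x_i=x_j$, with $i,j\ne0$. The term $\kappa(w)$ gives the cyclic Lie element $\operatorname{tr}(s_i\operatorname{ad}(w)s_j)$, so it contributes nothing. The other terms occur only when $i$ and $j$ are adjacent, and they cancel if $i$ and $j$ come from different words.

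So $f-\pi f$ has poles only on sides and on chords through $0$. Rotation invariance excludes the diagonals through $0$. ∎

**Lemma 4.** *Let $w\in C_{n-1}$, with $n\ge4$ even and $\tau(\kappa(w))\equiv0$. Then there is $f\in\mathfrak b_n$ with $c(f)-w\in P$.*

*Proof.* Prescribe the residue $\kappa=\kappa(w)_+$ along every diagonal, by rotation. This is consistent because $\kappa$ is antisymmetric.

*Compatibility.* For three diagonals forming a triangle, the three iterated residues sum to zero by hypothesis. For two crossing diagonals, both double residues vanish.

For two disjoint noncrossing diagonals, let the sides be $WAW'B$ in cyclic order, with $W$ and $W'$ cut off by the diagonals. Put $\nu=\kappa_1\otimes d\kappa_2$. By Lemma 2(c), the two double residues are
$$(-1)^{|A|}\nu\langle W;W';\bar A ш B\rangle\quad\text{and}\quad-(-1)^{|A|}\nu\langle W';\bar A ш B;W\rangle.$$
The third cyclic term $\nu\langle\bar A ш B;W;W'\rangle$ vanishes because $\kappa_1\in Y$. So the two double residues agree.

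*Interpolation.* We build a translation-invariant function of degree $-n$, with simple poles on chords, by matching one diagonal $L$ at a time. Let $r$ be the discrepancy between the prescribed residue and the current residue on the hyperplane $L$.

Along a codimension-two flat in $L$, the pole order of $r$ is at most the number of other chord hyperplanes through that flat that are not yet matched. For a flat on two hyperplanes, this is the equality of double residues. For a flat on three, one matched hyperplane removes the double pole, since its prescribed residue has only simple poles. Two matched hyperplanes remove the simple pole too, by the triangle condition.

So $r$ is a polynomial divided by the product of the unmatched linear forms other than $L$. Extend this polynomial off $L$, divide by the equation of $L$, and add the result. Earlier residues are unchanged. At the end, average over rotations to obtain $f$.

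*Membership in $H$.* We show by induction on $n$ that any such function whose diagonal residues lie in $H\otimes H$ belongs to $H$. This is clear for $n\le2$.

For $n\ge3$, every triangle of chords contains a diagonal. So the side residues of $f$ have simple poles. Their diagonal residues are sums of side residues of diagonal residues of $f$. By induction, the side residues lie in $H$. Thus $df\in H\otimes H$.

Subtract from $f$ the right side of (2). The difference has no pole in $x_0$, so its diagonal residues, which lie in $H\otimes H$, vanish. It has degree $-n$ and at most $n-1$ linear factors in its denominator. Hence it is zero.

Lemma 3 now gives $f\in\mathfrak b$. Finally, $\kappa(c(f)-w)_+=0$ means that $c(f)-w\in P$. ∎

**Proposition 5.** *There is a unique $J\in\exp(\prod M_n\otimes\mathfrak b_n)$ with $\gamma(J)-\varphi(E)\in P$.*

*Proof.* Suppose that $\Phi$ has this property in degrees below $n-1$. Let $w$ be the component of degree $n-1$ of $\varphi(E)-\gamma(\Phi)$. Compare (7) and (8) in degree $n-2$. The quadratic terms involve only lower components, so they agree. Hence $\tau(\kappa(w))\equiv0$.

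Take $f$ from Lemma 4, replace $\Phi$ by $\Phi e^f$, and continue. Uniqueness follows from Lemma 3(a). ∎

## 6. The space V generates a free algebra

For $g\in H_n$, let $\theta g\in H_{n-1}$ be the residue of $g^\vee$ along the chord $(0,n)$. The map $\theta$ is onto, since $h/(x_n-x_0)\in H_n$ for $h\in H_{n-1}$.

Let $g=g_1\cdots g_r$ with $g_i\in H_+$ and $r\ge K$. Choose $K+1$ *special* vertices, including the first and the last, separated by words $A_1,\dots,A_K$. Place the special vertices at $\varepsilon s_0,\dots,\varepsilon s_K$ and take the coefficient of $\varepsilon^{-K}$ in $g^\vee$.

A tree contributes only if it connects the special vertices among themselves. So all the cut vertices in Lemma 1(1) must be special. The coefficient is therefore $0$ for $r>K$, and for $r=K$ it is
$$\frac{Z(A_1,\dots,A_K)}{\prod_j(s_j-s_{j-1})},\qquad Z=\theta g_1\otimes\cdots\otimes\theta g_K.\tag{9}$$

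Thus $g\mapsto Z$ is a well-defined surjection $H_+^K/H_+^{K+1}\to H^{\otimes K}$. It is bijective, because the Catalan series $h(t)$ satisfies $h=\sum_K(th)^K$. So $\operatorname{gr}H$ is the tensor algebra $T(H)$. The leading term $Z$ of a nonzero $g$ is called its *symbol*.

**Lemma 6.** *Let $g\in Y$ have symbol $Z\in H^{\otimes K}$, with $K\ge1$.*

(a) *$Z\in U^{\otimes K}$. If $g\in V$, then $Z\in C^{\otimes K}$.*

(b) *Regard $U^{\otimes K}$ as the distributions at the identity of $\Gamma^K$, where $\Gamma=\exp P$. Identify $\Gamma^K$ with tuples $(a_0,\dots,a_K)$ modulo left translation, by $z_j=a_{j-1}^{-1}a_j$. Then $Z$ is invariant under permutations of the $a_j$.*

(c) *If $g\in V$, then $Z$ is a Lie element of $T(H)$.*

*Proof.* (a) Take the residue at $s_{j-1}=s_j$ in (9). It shows that the $j$-th factor of $Z$ lies in $\operatorname{In}(g^\vee)$. Apply Lemma 1 and Lemma 2(a,b).

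(b) The coefficient of $\varepsilon^{-K}$ in the generating polynomial of $g^\vee$, over all orderings of all the vertices, is Lie. By Lazard elimination it has the form
$$\sum_\sigma\operatorname{ad}(a^\sigma_{\sigma0})s_{\sigma0}\cdots\operatorname{ad}(a^\sigma_{\sigma K})s_{\sigma K}.$$
Here $a^\sigma$ lies in the $(K+1)$-st tensor power of the free algebra on the ordinary letters, and $\sigma\mapsto a^\sigma$ is alternal.

The words that begin and end with special letters record the class of $a^\sigma$ modulo left translation. By (9), this class is $Z_\sigma/\prod(s_{\sigma j}-s_{\sigma(j-1)})$, where $Z_\sigma$ is $Z$ read in the order $\sigma$.

Shuffle $s_i$ into a word in the other special letters, and take the residue at $s_i=s_j$. This shows that $Z_\sigma$ is unchanged by adjacent transpositions.

(c) The map $g\mapsto\lim_{x_0\to\infty}(-x_0)g$ is also a surjection, hence a bijection, $H_+/H_+^2\to H$. Being a Lie element does not depend on which identification we use. With this one, the symbol is read from $\lim(-x_0)^Kg$.

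Take this limit in the shuffle relation for $(B_1\cdots B_j) ш(B_{j+1}\cdots B_K)$. Then move the $K$ nonempty blocks infinitely far from each other. Only shuffles of whole blocks survive, so the symbol is alternal. ∎

The leading PBW term $\bar Z$ of $Z$ is a polynomial in $K$ vector variables $\xi_j\in P^*$. Put $\xi_0=\xi_{K+1}=0$. By (b), $\bar Z$ is *side-symmetric*, meaning symmetric in the $K+1$ differences $\xi_j-\xi_{j-1}$.

**Lemma 7.** *Let $F(\xi_1,\dots,\xi_K)\neq0$ be a side-symmetric polynomial in scalar variables. If $K\ge2$, assume $F(\xi ш \xi_1\cdots\xi_{K-1})=0$. Then the lexicographically largest monomial of $F$ has exponents (even, odd, …, odd).*

*Proof.* For $K=1$, side-symmetry says that $F$ is even.

Let $K\ge2$, and let $m$ be the degree of $F$ in $\xi_1$. If $m=0$, then $F$ is constant by symmetry, and the shuffle relation gives $F=0$. So $m>0$.

Let $w_1,\dots,w_K$ be the sides of the polygon $(0,\xi_1,\dots,\xi_{K-1})$, with midpoints $\mu_i$. Inserting $\xi$ into the $i$-th side gives a polynomial that is even in $\xi-\mu_i$. So $m$ is even, and this polynomial is
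$$\phi_i\,(\xi-\mu_i)^m+O(\xi^{m-2}).$$
The coefficient $\phi_i$ depends on $w_i$, and symmetrically on the other sides.

The shuffle relation gives $\sum\phi_i=\sum\phi_i\mu_i=0$. Interchanging the first two sides and subtracting gives $\phi_1w_2=\phi_2w_1$. Hence $\phi_i=w_i\psi$ for a symmetric polynomial $\psi$. For $K=2$ the same conclusion follows from $\phi_1+\phi_2=0$.

The coefficient of $\xi_1^m$ in $F$ is therefore $\xi_2\,\psi(\xi_2,\dots,\xi_K)$, with $\psi$ side-symmetric.

For $K\ge3$, take the coefficient of $\xi_1^m$ in the shuffle relation. The two insertions next to $\xi_1$ carry factors $\xi_2-\xi$ and $\xi$, and every other insertion carries the factor $\xi_2$. So $\psi$ satisfies the shuffle relation too. Induction finishes the proof. ∎

**Proposition 8.** *The multiplication map $T(V)\to U$ is injective.*

*Proof.* Use induction on the degree. Let $g\in V$ have symbol $Z\in C^{\otimes K}$. We may assume that the bracket $\Lambda^2V\to P$ is injective in degrees below $\deg g$.

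By (3) and Lemma 6, $Z$ is annihilated by the ideal generated by the even parts of all $\log(z_i\cdots z_j)$. Put $p_i=\log z_i$. By the Campbell–Hausdorff formula and inclusion–exclusion, this ideal contains elements whose lowest terms are the components of $[p_i^{\rm odd},p_j^{\rm odd}]$.

Antisymmetrize one factor from the $i$-th slot of $\bar Z$ with one from the $j$-th slot. The result lies in the kernel of the bracket on $\Lambda^2V$, so it is zero. Every multihomogeneous component of $\bar Z$ is thus a totally symmetric tensor. In other words,
$$\bar Z\in\operatorname{Sym}^e(V)\otimes\mathbb Q[\xi_1,\dots,\xi_K]_e$$
for some $e$, with the $\xi_j$ now scalar. Its scalar components satisfy the hypotheses of Lemma 7.

Filter successively by powers of $H_+$, by total PBW degree, and lexicographically by the word of PBW degrees. The leading term of each nonzero element of $V$ then has a word of type (even, odd, …, odd). A concatenation of such words factors uniquely, since each factor starts at an even letter. So products of linearly independent leading terms are linearly independent. ∎

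Let $N\cong T(V)$ be the subalgebra generated by $V$, and let $\mathfrak n$ be the Lie subalgebra generated by $V$. By PBW, $U$ is free over $N$. Therefore
$$V\otimes U\to U\quad\text{is injective}.\tag{10}$$

## 7. The coalgebra C

**Lemma 9.** *Let $p\in V$ have coefficients in $\Bbbk$. Suppose that $p^2\in Y$ and that $c(p)=1+p\eta$ with $\eta\in U_+$. Then $p=\Phi E$ for some $\Phi\in\mathfrak B(\Bbbk)$.*

*Proof.* By (5), the hypotheses are stable under $\mathfrak B(\Bbbk)$. Write the lowest component of $\eta$ as $c(f)$, with $f\in P_n$. It suffices to prove $f\in\mathfrak b$, since we can then apply $e^{-f}$ and continue.

We have $p=E+q+\cdots$ with $q=\nabla_fE$. Both $q$ and $Eq+qE$ lie in $Y$. These conditions are linear in $f$, so we may take $\Bbbk=\mathbb Q$.

*Push-invariance.* Suppose $q\notin H_+^2$. Then $Eq+qE$ has symbol $1\otimes\theta q+\theta q\otimes1$. Its leading term is $F(\xi_1)+F(\xi_2)$ with $F$ nonconstant. This is not invariant under $\xi_1\mapsto\xi_2-\xi_1$, which contradicts Lemma 6.

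So $q=O(x_0^{-2})$ as $x_0\to\infty$. The vanishing of the coefficient of $x_0^{-1}$ in $\nabla_fE$ reads
$$f(x_{n+1};x_1\cdots x_n)=f(x_1;x_2\cdots x_{n+1}).$$

*The $u$-alternality.* By Lemma 3(b) and antisymmetry, it suffices to show $df\in H\otimes Y$. We use induction on the degree $e$ of the second factor. The case $e=0$ is trivial.

The side generating polynomial of $q$ is
$$\sum_{i\ne j}\frac1{u_i}\,\big[s_i,[s_j,f_{ij}]\big],$$
where $f_{ij}$ is the generating polynomial of $f$ on the other $n$ letters. Split the letters as $X\sqcup X'$, with $|X'|=e+1\ge2$ and $|X|\ge2$. Take the residue $\ell$ at $u_X=0$. By Lemma 2(c),
$$\ell(AWB)=(-1)^{|A|}\ell\big(W(\bar A ш B)\big)$$
whenever $W$ is an ordering of $X$ and $A,B$ are nonempty.

The terms with $i,j\in X'$ involve second factors of $df$ of degree $e-1$. By induction they are Lie polynomials in the letters of $X'$ and one block on $X$. So they satisfy this relation, by (1).

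The only other terms with this pole have $i,j\in X$. They contain no word $AWB$. Their coefficient on a word $s_is_jW'W''$, where $W''$ orders $X'$, is
$$\pm\, u_i^{-1}\,df\langle(u_i+u_j)W';W''\rangle.$$
Hence $df\langle\,\cdot\,;\bar A ш B\rangle=0$, as required. ∎

Let $\mathcal U=U(\mathfrak b)$. Let $t:P\to\mathbb Q$ be the coefficient of $E$.

**Proposition 10.** $\displaystyle C^{\rm odd}=V\oplus\bigoplus_{k\ge3\ \rm odd}\mathcal U\cdot E^k.$

*Proof.* Let $V'=\{q\in V:c(q)\in N+PN\}$. For $k\ge3$, let $\mathcal T_k$ be the space of symmetric tensors in $V'^{\otimes k}$ for which the product of any two slots lies in $Y$. Steps 1 and 2 show that $\mathcal T_k\subset\mathcal U\cdot E^{\otimes k}$.

*Step 1.* We claim that for $T\in\mathcal T_k$ there is a tensor $\Theta=\sum w\otimes(q\otimes q'\otimes r)\in U_+\otimes\operatorname{Sym}^kV$ with
$$(c\otimes1)T=1\otimes(t\otimes1)T+\sum qw\otimes q'\otimes r.\tag{11}$$
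Here $r$ stands for the last $k-2$ slots. Such a $\Theta$ is unique by (10).

Write $\Xi=(c\otimes1)T=\sum a\otimes q'\otimes r$. It lies in $(N+PN)\otimes\operatorname{Sym}^{k-1}V$. By Lemma 2(e),
$$\sum(aq'-q'Sa)\otimes r=0.\tag{12}$$
Any tensor $\sum qw\otimes q'\otimes r$ that is symmetric in its $k$ slots from $V$ and has $Sw=-w$ also satisfies (12). We subtract such tensors to remove the leading terms of $\Xi$. We treat first the image of $a$ in $(P/\mathfrak n)\otimes T(V)$, then the part in $T(V)$, each by decreasing tensor length.

For length zero, (12) excludes a leading term in $P/\mathfrak n$. A constant term is allowed.

For positive length, the leading term is $y\otimes q_1\cdots q_j$ with $y\in P/\mathfrak n$, or $q_1\cdots q_j$. Put $q=q_1$, and let $w$ be what remains. Equation (12) says that the leading tensor is invariant under
$$(q,w,q')\mapsto(q',-Sw,q).$$
Its part with $Sw=w$ is antisymmetric in $q,q'$ and symmetric in $q'$ and the slots of $r$. Since $k\ge3$, that part vanishes. The remaining part is totally symmetric. Lift it with $Sw=-w$ and subtract. This proves (11).

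*Step 2.* Choose a homogeneous basis $(w_i)$ of $U_+$, and write $\Theta=\sum w_i\otimes\iota_iT$. By (10), each $\iota_iT$ is obtained from $T$ by a linear map in the first slot. It is also symmetric, so $\iota_iT\in\mathcal T_k$.

Apply $c$ to two slots of $T$ and interchange those slots. Using (10), we find $\iota_i\iota_j=\iota_j\iota_i$. Let $\Bbbk$ be the commutative algebra generated by these operators, which lower the degree. Define $p\in P$, with coefficients in $\Bbbk$, recursively by
$$c(p)=1+p\sum_i\iota_iw_i.$$

Put $\lambda_T(a)=t^{\otimes k}(aT)$ for $a\in\Bbbk$. Iterating (11) in each slot gives $T=\lambda_T(p^{\otimes k})$.

The functionals $\lambda_T$ separate the elements of $\Bbbk$. Indeed, if they all kill $a$, then $\lambda_{aT}=0$, so $aT=0$ for every $T$. Hence $p^{\otimes k}\in\mathcal T_k$.

Since $t(p)=1$, it follows that $p\in V$ and $p^2\in Y$. Lemma 9 gives $p=\Phi E$. Therefore $T\in\mathcal U\cdot E^{\otimes k}$.

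*Step 3.* Assume inductively that $C\subset N$ in degrees below $n$. Let $q\in V$ have degree at most $n$. By Lemma 2(a,b), $\operatorname{In}^\circ(q)\subset C$. Lemma 2(c) then gives
$$\Delta c(q)\in C\otimes U+U\otimes(U\cap Y).$$
In the graded dual algebra $U^*$, the ideal $C^\perp$ is generated by $(U\cap Y)^\perp$. So $c(q)$ is killed by $(C^\perp)^2$, and hence by $(N^\perp)^2$. By PBW this means $q\in V'$.

Now let $w\in C_n$ have PBW degree $k$. If $k\le2$, then (3) and parity show that $w\in\operatorname{Sym}^kV$. If $k\ge3$, apply the case $k=2$ to the contractions of $\Delta w$. This shows that the leading term of $w$ lies in $\mathcal T_k$. By Step 2, we can lower $k$ by subtracting an element of $\mathcal U\cdot E^k\subset C\cap\operatorname{Sym}^kV$.

This completes the induction. The proposition follows on taking odd degrees. ∎

## 8. Proof of Theorem B

Let $\mathcal O$ be the graded dual of $\mathcal U$, that is, the coordinate ring of $\mathfrak B$. Let $\Phi\in\mathfrak B(\mathcal O)$ be the universal point, and put $p=\Phi E$.

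By Lemma 3(a), the map $\mathfrak b\to U/P$ induced by $c$ is injective. So the coefficients of $\gamma(\Phi)$ modulo $P$ generate the algebra $\mathcal O$.

By (5), $c(p)=1+p\gamma(\Phi)$. By (10), the span of the coefficients of $p$ is therefore stable under multiplication by these generators. It contains $1$. Hence **the coefficients of $p$ span $\mathcal O$**.

Proposition 10 now gives unique linear maps $R_k:\mathcal O\to\mathcal O$, of degree $k+1$ and acting on coefficients, such that
$$\gamma(\Phi)=\sum_{k\ge3\ \rm odd}R_k(p^k)\pmod P.\tag{13}$$

### A quasi-shuffle relation

For operators $R,R'$ on $\mathcal O$, put
$$\rho(R,R')(F,F')=RF\cdot R'F'-R(F\cdot R'F')-R'(RF\cdot F').$$
Call $R$ and $R'$ *compatible* if this depends only on $FF'$. In that case write it as $(R\diamond R')(FF')$.

Substitute (13) into (7) and use (6). We obtain
$$\sum_{k,l}\rho(R_k,R_l)\,\alpha\big(\kappa(p^k),\kappa(p'^{\,l})\big)\equiv\sum_kR_k(\Phi\tau_k).\tag{14}$$
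Here $p'$ is a second copy of $p$, whose coefficients go into the second argument of $\rho$. By Proposition 8, this is an identity in $T(V)^{\otimes3}$.

Take the component of tensor lengths $(1,k+l-2,1)$. Antisymmetrize positions $k-1$ and $k$ of the middle factor. Every term disappears except a nonzero multiple of
$$\rho(R_k,R_l)\Big(p\otimes p^{k-2}(pp'-p'p)\,p'^{\,l-2}\otimes p'\Big).$$
This term is therefore zero. Apply $t$ to all the middle positions except one of the two antisymmetrized positions. Since the coefficients of $p$ span $\mathcal O$,
$$\rho(R_k,R_l)(FF'',F')=\rho(R_k,R_l)(F,F''F')$$
for all $F,F',F''$. So the $R_k$ are pairwise compatible, including the case $k=l$.

Let $R,R',R''$ be pairwise compatible. Expanding $(RF\cdot R'F')\,R''F''$ gives $\rho(R\diamond R',R'')(FF',F'')$ plus an expression symmetric in the three pairs. Hence
$$\rho(R\diamond R',R'')(FF',F'')=\rho(R'\diamond R'',R)(F'F'',F).$$
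Setting $F=1$ shows that $R\diamond R'$ is compatible with $R''$, and that $\diamond$ is associative. By induction, the $R_k$ generate a commutative associative algebra of pairwise compatible operators.

### The algebra of operators

Equation (14) now reads
$$\sum_{k,l}(R_k\diamond R_l)\,\alpha_{kl}\equiv\sum_kR_k\,\tau_k.\tag{15}$$
The coefficient of $xyz^{k-3}$ in $\tau_k$ is $2k-\binom k3$, which is nonzero for $k\ge7$. So the commutative algebra presented by the relations (15) is generated by $R_3$ and $R_5$.

By (8), the $G_{k+1}$ satisfy these relations. For instance, $k=7$ gives $21G_8=9G_4^2$. Since $G_4$ and $G_6$ are algebraically independent, the presented algebra is $M_+$.

We obtain operators $R[m]$, linear in $m\in M_+$, with
$$R[G_{k+1}]=R_k,\qquad R[m]\diamond R[m']=R[mm'].$$
The elements
$$(m_1,\dots,m_s):=R[m_s]\cdots R[m_1]\,1$$
therefore multiply by the quasi-shuffle rule [Ho]. Their span is a subalgebra stable under the $R_k$. The images of the $R_k$ generate $\mathcal O$, so induction on the degree shows that these elements span $\mathcal O$.

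### Independence

Let $J^{(1)},\dots,J^{(r)}$ be copies of $J$ with coefficients in the $r$ factors of $M^{\otimes r}$. Put $\Phi_i=J^{(1)}\cdots J^{(i)}$. The cocycle property gives
$$\gamma(\Phi_r)=\sum_{i=1}^r\sum_k G_{k+1}^{(i)}\,(\Phi_{i-1}E)^k\pmod P.$$
Comparing with (13), we find
$$(R[m]F)(\Phi_r)=\sum_im^{(i)}F(\Phi_{i-1})$$
for $m=G_{k+1}$. By the definition of $\diamond$, the formula extends to all $m\in M_+$. Therefore
$$(m_1,\dots,m_s)(\Phi_r)=\sum_{i_1<\dots<i_s}m_1^{(i_1)}\cdots m_s^{(i_s)}.\tag{16}$$

Write $J=1+\sum_mm\otimes J_m$ over the chosen basis of $M_+$. Formula (16) says that the products $J_{m_1}\cdots J_{m_s}$ are dual to the spanning elements $(m_1,\dots,m_s)$. So both families are bases, and $\mathcal U$ is the free associative algebra on the $J_m$.

Each $f_m$ equals $J_m$ modulo products of elements of lower degree. So the $f_m$ also generate $\mathcal U$ freely. They are primitive, so they generate $\mathfrak b$ freely.

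Finally, consider the algebra map $U\to\mathbb Q[E]$ that kills $P_{\ge2}$. Since $c(f\curvearrowleft p)=p\,c(f)$, its composite with $c$ sends the corolla with $n$ vertices to $E^{n-1}$ and kills all other rooted trees. This is the corolla quotient of [Ch2, §7.2]. The map also kills $\nabla_fU$ for $f\in\mathfrak b$. So $c(\log J)$ and $\gamma(J)$ have the same image, namely $\sum G_nE^{n-1}$. ∎

## References

- [Br] F. Brown, *Anatomy of an associator*, arXiv:1709.02765.
- [Ch1] F. Chapoton, *The anticyclic operad of moulds*, arXiv:math/0609436.
- [Ch2] F. Chapoton, *A rooted-trees q-series lifting a one-parameter family of Lie idempotents*, Algebra Number Theory 3 (2009), 611–636.
- [Ch3] F. Chapoton, *Flows on rooted trees and the Narayana idempotents*, arXiv:1203.1780.
- [CL] F. Chapoton, M. Livernet, *Pre-Lie algebras and the rooted trees operad*, IMRN 2001.
- [Ec1] J. Ecalle, *The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles*, 2011.
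- [Ec2] J. Ecalle, *Eupolars and their bialternality grid*, Acta Math. Vietnam. 40 (2015).
- [Ec3] J. Ecalle, *Flexion algebra meets tree algebra: a tale of asymmetric cross-fertilisation*, preprint, 2023.
- [FHK] H. Furusho, M. Hirose, N. Komiyama, *Notes on Ecalle's and Brown's solutions to the double shuffle relations modulo products*, arXiv:2601.03828.
- [Ho] M. Hoffman, *Quasi-shuffle products*, J. Algebraic Combin. 11 (2000), 49–68.
- [MT] N. Matthes, K. Tasaka, *On Ecalle's and Brown's polar solutions to the double shuffle equations modulo products*, arXiv:1805.09500.
- [PR] F. Patras, C. Reutenauer, *Lie representations and an algebra containing Solomon's*, J. Algebraic Combin. 16 (2002).
- [Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
- [Sc] L. Schneps, *ARI, GARI, Zig and Zag*, arXiv:1507.01534.
- [Sz] A. Szenes, *Iterated residues and multiple Bernoulli polynomials*, IMRN 1998.
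- [Wi] T. Willwacher, *The Deligne–Drinfeld conjecture after OpenAI*, arXiv:2610.15592.
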